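\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Int}{int}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\de}{\partial}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Higher products for Kauffman-states algebras]{Higher products on the homology of Ozsv\'ath--Szab\'o's Kauffman-states algebras}
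\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express all $\A_\infty$ operations on the homology of Ozsv\'ath--Szab\'o's algebras $\B(n,k,\Sc)$ as counts of triangulations. For a range of parameters that includes every algebra arising from a knot diagram, we determine exactly which arities are unavoidable. This refines the formality criterion of Manion, Marengon, and Willis. For the other parameters we give bounds, and we show that finding the exact answer in general is NP-hard.
\end{abstract}
\maketitle

\section{Introduction}

Knot Floer homology can be computed by cutting a knot diagram along horizontal lines. In the approach of Ozsv\'ath and Szab\'o \cite{OSz}, modeled on bordered Floer homology, each cut receives a differential graded algebra $\B(n,k,\Sc)$ over $\F_2$, and the piece of the diagram between two cuts receives a bimodule. Here $n$ is the number of points where the cut meets the knot, and $\Sc\subset[1,n]$ records the points oriented upwards. The algebras make sense for all $0\le k\le n$ and all $\Sc$. Those arising from knot diagrams have $n=2k$ and $|\Sc|=k$.

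Manion, Marengon, and Willis \cite{MMW1} gave a quiver presentation of $\B(n,k,\Sc)$ and found a basis for its homology. For $0\le k\le n$, they proved that the algebra is formal exactly when $\Sc=\varnothing$ or $k\in\{0,n\}$, by exhibiting a nonzero triple Massey product in every other case. They left open the description of the remaining $\A_\infty$ operations, and they asked whether their formality results depend on the Alexander multi-grading. We address both questions.

A \emph{minimal model} of $\B(n,k,\Sc)$ is an $\A_\infty$ structure $(\mu_r)_{r\ge2}$ on its homology, over the ring of idempotents, that is $\A_\infty$ homotopy equivalent to $\B(n,k,\Sc)$. As in \cite{MMW1}, operations and equivalences must respect the Maslov grading and the Alexander multi-grading. Our first result describes one such model in full.

\begin{theorem}\label{thm:IntroModel}
For all $n$, $k$, and $\Sc$, the algebra $\B(n,k,\Sc)$ has a minimal model in which $\mu_r$ is given by the count of rainbow triangulations of an $(r+1)$-gon in Theorem~\ref{thm:Model}.
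\end{theorem}

Next we ask how many of these operations are needed. Define the \emph{height} $\Ht(n,k,\Sc)$ to be the least $N\ge 2$ such that some minimal model has $\mu_r=0$ for all $r>N$. The formality criterion of \cite{MMW1} says when the height is $2$, and gives the lower bound $3$ otherwise.

A \emph{run} of $\Sc$ is a maximal interval of integers contained in $\Sc$. Let $\rho$ be the number of runs. Call $\Sc$ \emph{exceptional} if, possibly after the reflection $i\mapsto n+1-i$, its first run is $[1,l_1]$ and one of the following holds:
\begin{enumerate}
\item[(E1)] $2l_1\ge|\Sc|+2$;
\item[(E2)] the second run is $[l_1+2,l_1+l_2+1]$, and $o=|\Sc|-l_1-l_2$ satisfies $l_1\ge o+2$ and $l_2\ge l_1+o+3$.
\end{enumerate}
In both cases one run contains more than half of $\Sc$. Put $\varepsilon(\Sc)=1$ if $\Sc$ is exceptional and $\varepsilon(\Sc)=0$ otherwise. The following is our main result.

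\begin{theorem}\label{thm:IntroHeight}
If $k\ge\min(\rho+1,\,|\Sc|,\,n-k)$, then
\[
\Ht(n,k,\Sc)=2+\min\bigl(n-k,\ |\Sc|-\varepsilon(\Sc)\bigr).
\]
Every minimal model has $\mu_r\ne0$ for all $2\le r\le\Ht(n,k,\Sc)$, and the model of Theorem~\ref{thm:IntroModel} has $\mu_r=0$ for all larger $r$.
\end{theorem}

The hypothesis holds for every $\Sc$ when $k\ge n/2$. In particular, the algebra of a cut meeting a knot in $2k$ points has height $k+2$, or $k+1$ if $\Sc$ is exceptional. We also get $\Ht(n,k,[1,n])=n-k+2$ for all $k\ge2$.

The nonformal cases not covered by Theorem~\ref{thm:IntroHeight} have $1\le k\le\rho$. For $2\le k\le \rho$ we obtain only bounds in general, and part~(3) below explains why a comparable formula should not be expected. Let $\Sigma_j$ be the total length of the $j$ longest runs of $\Sc$, with $\Sigma_j=|\Sc|$ for $j\ge\rho$.

\begin{theorem}\label{thm:IntroSmall}
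Let $\Sc\neq\varnothing$.
\begin{enumerate}
\item If $n\ge2$, then $\Ht(n,1,\Sc)=3$.
\item If $2\le k\le\rho$, then $\Sigma_{k-1}+1\le\Ht(n,k,\Sc)\le\Sigma_{2k}+2$. If no two runs are separated by exactly one integer, then $\Sigma_{2k}$ can be replaced by $\Sigma_k$.
\item When $\Sc$ is specified by the endpoints of its runs, written in binary, it is NP-hard to decide whether $\Ht(n,\rho-1,\Sc)=|\Sc|+2$.
\end{enumerate}
\end{theorem}

Finally, a short argument answers the question of \cite[Remark 5.18]{MMW1}.

\begin{theorem}\label{thm:IntroGradings}
The formality criteria of \cite{MMW1} for $\B(n,k,\Sc)$ and its three idempotent truncations remain valid for the single Alexander grading, and even when all gradings are forgotten.
\end{theorem}

\subsection*{Related work and further directions}

Theorem~\ref{thm:IntroModel} comes from evaluating the tree formula for homotopy transfer \cite{Merkulov,KS,Markl}. It restricts to the truncated algebras. By the quasi-isomorphism of \cite{MMW2}, our results also apply to the strands algebras $\A(n,k,\Sc)$.

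Our lower bounds come from sequences that are Massey admissible in the sense of \cite[Definition 2.1.21]{LOT}, the notion used for triples in \cite{MMW1}. Limonchenko \cite{Limonchenko} uses multigraded vanishing in a similar way for higher Massey products in the Koszul homology of Stanley--Reisner rings. Higher operations on the homology of other bordered algebras have been studied by Mathews \cite{Mathews}, for arc diagrams, and by Ozsv\'ath--Szab\'o \cite{Pong}, for the pong algebra. Klamt--Stroppel \cite{KlamtStroppel} prove vanishing bounds for minimal models of certain Ext algebras in category $\mathcal O$.

We do not know whether the height, like formality, is unchanged when gradings are forgotten. We also do not know whether the necessary conditions of Proposition~\ref{prop:Necessary} are sufficient whenever $|\Sc|\le n-k$.

\subsection*{Organization}

Section~\ref{sec:Algebras} splits $\B(n,k,\Sc)$ into small chain complexes. Section~\ref{sec:Model} proves Theorems~\ref{thm:IntroModel} and~\ref{thm:IntroGradings}. Upper bounds on the height are in Section~\ref{sec:Vanishing}. Section~\ref{sec:Nonvanishing} constructs long Massey products and completes the proofs of Theorems~\ref{thm:IntroHeight} and~\ref{thm:IntroSmall}.

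\section{The algebras and their homogeneous summands}\label{sec:Algebras}

\subsection{Definitions}

All intervals are intervals of integers, and $\Int[p,q]=[p+1,q-1]$. We picture \emph{regions} $0,\dots,n$ from left to right, with \emph{line} $i\in[1,n]$ between regions $i-1$ and $i$. An \emph{I-state} is a subset $\x=\{x_1<\dots<x_k\}$ of $[0,n]$. The regions in $\x$ hold \emph{dots}, and the others are \emph{holes}. For $0\le i\le n+1$, put
\[
\gamma_i(\x)=|[0,i-1]\setminus\x|,\qquad v_i(\x,\y)=\gamma_i(\y)-\gamma_i(\x).
\]
Thus $\gamma_i$ increases by one when a dot crosses line $i$ to the right.

A \emph{type} is a triple $\tau=(\x,\y,w)$, where $\x,\y$ are I-states and $w\in(\frac12\Z)^n$ satisfies $w_i-\frac12|v_i(\x,\y)|\in\Z_{\ge0}$ for all $i$. We call $w_i$ the \emph{weight} of line $i$. The algebra $\B_0(n,k)$ of \cite{OSz} has the types as a basis, with
\[
(\x,\y,w)(\y,\z,w')=(\x,\z,w+w')
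\]
and all other products zero. Write $\Ib_\x=(\x,\x,0)$, and let $U_i$ act by raising $w_i$ by one. Each $\Ib_\x\B_0(n,k)\Ib_\y$ is then free of rank one over $\F_2[U_1,\dots,U_n]$.

Two I-states are \emph{far} if $|x_j-y_j|>1$ for some $j$. If $\x,\y$ are not far, a \emph{generating interval} is an interval $[i,i']$ of lines on which $v(\x,\y)$ vanishes, such that $\x\cap\y$ contains the regions $i,\dots,i'-1$ but neither $i-1$ nor $i'$. The algebra $\B(n,k)$ is the quotient of $\B_0(n,k)$ described by the following result.

\begin{proposition}[{\cite[Proposition 3.7]{OSz}}]\label{prop:OSz}
If $\x,\y$ are far, then $\Ib_\x\B(n,k)\Ib_\y=0$. Otherwise it is the quotient of $\Ib_\x\B_0(n,k)\Ib_\y\cong\F_2[U_1,\dots,U_n]$ by the ideal generated by the monomials $\prod_{i\in G}U_i$, where $G$ ranges over the generating intervals.
\end{proposition}

To get $\B(n,k,\Sc)$, adjoin central elements $C_i$ for $i\in\Sc$, with $C_i^2=0$ and $\de C_i=U_i$. The Alexander multi-degree is $w$, where $C_i$ has the same weight as $U_i$. The \emph{$C$-degree} of a monomial is its number of factors $C_i$, and its Maslov degree is its $C$-degree minus $2\sum_{i\in\Sc}w_i$. So $\B(n,k,\Sc)$ is a direct sum of complexes $\B_\tau$ indexed by types. In any minimal model, $\mu_r$ multiplies types and raises the $C$-degree by $r-2$.

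\subsection{Gaps}

For $1\le a\le n-k$, the $a$-th \emph{gap} of $\x$ is
\[
G_a(\x)=\{i\mid\gamma_i(\x)=a\},
\]
the nonempty set of lines between the $a$-th and $(a+1)$-st holes. Gaps let us merge the two cases of Proposition~\ref{prop:OSz}; compare the description by hyperplane arrangements in \cite{LLM}.

\begin{lemma}\label{lem:Gaps}
For all $\x,\y$ we have $\Ib_\x\B(n,k)\Ib_\y\cong\F_2[U_1,\dots,U_n]/(p_1,\dots,p_{n-k})$, where $p_a$ is the product of the $U_i$ with $i\in G_a(\x)\cap G_a(\y)$, and an empty product is $1$.
\end{lemma}

\begin{proof}
The pair $(\gamma_i(\x),\gamma_i(\y))$ is unchanged from $i$ to $i+1$ exactly when $i\in\x\cap\y$. So if $\x,\y$ are not far, the generating intervals are the nonempty sets $G_a(\x)\cap G_a(\y)$.

Next, $G_a(\y)$ lies entirely to the left of $G_a(\x)$ exactly when $\gamma_i(\x)<a<\gamma_{i+1}(\y)$ for some $i$. Such $a$ and $i$ exist if and only if $|\y\cap[0,i]|<|\x\cap[0,i-1]|$ for some $i$, that is, $x_j<i<y_j$ for some $i,j$. By symmetry, some $p_a$ equals $1$ if and only if $\x,\y$ are far.
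\end{proof}

\begin{definition}
Let $\tau=(\x,\y,w)$. Gap $a$ is \emph{covered} if every line of $G_a(\x)$ has positive weight. Let $c(\tau)$ be the number of covered gaps, and for covered $a$ put
\[
\Sc_a(\tau)=\{i\in\Sc\cap G_a(\x)\cap G_a(\y)\mid w_i=1\}.
\]
The type is \emph{null} if one of these sets is empty. If $\tau$ is not null, its \emph{free lines} are the $i\in\Sc$ with $w_i\ge1$ that lie in no $\Sc_a(\tau)$. A type is \emph{critical} if it is not null and has no free lines.
\end{definition}

For $J\subset\{i\in\Sc\mid w_i\ge1\}$, with indicator vector $e_J$, write
\[
[\tau,J]=(\x,\y,w-e_J)\prod_{i\in J}C_i\ \in\B_\tau .
\]
Then $\de[\tau,J]=\sum_{i\in J}[\tau,J\setminus\{i\}]$. For composable types, $[\tau,J][\tau',J']$ is $[\tau\tau',J\cup J']$ if $J\cap J'=\varnothing$ and zero otherwise. The next statement is a chain-level form of \cite[Theorem 5.4]{MMW1}.

\begin{proposition}\label{prop:Summands}
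The element $[\tau,J]$ is nonzero if and only if $J$ meets $\Sc_a(\tau)$ for every covered $a$, and the nonzero elements $[\tau,J]$ form a basis of $\B_\tau$. Moreover:
\begin{enumerate}
\item If $\tau$ is null, then $\B_\tau=0$.
\item If $s$ is a free line, then $\B_\tau$ is contracted by the homotopy sending $[\tau,J]$ to $[\tau,J\cup\{s\}]$ for $s\notin J$, and to zero for $s\in J$.
\item If $\tau$ is critical, then $H_*(\B_\tau)$ is one-dimensional, in $C$-degree $c(\tau)$. Its generator $\cl\tau$ is represented by each $[\tau,J]$ with exactly one line in every $\Sc_a(\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lines of $G_a(\x)\setminus G_a(\y)$ have positive weight, and lines of $G_a(\x)\cap G_a(\y)$ have $v_i=0$. So $p_a$ divides $(\x,\y,w-e_J)$ exactly when $a$ is covered and $J$ misses $\Sc_a(\tau)$. Lemma~\ref{lem:Gaps} now gives the basis and~(1).

If $\tau$ is not null, then $\B_\tau$ is a tensor product. It has one factor $\F_2\xrightarrow{\,1\,}\F_2$ for each free line. For each covered $a$, it has as a factor the simplicial chain complex of the simplex with vertex set $\Sc_a(\tau)$, with the vertices in $C$-degree one. This gives (2) and~(3).
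\end{proof}

\section{A minimal model}\label{sec:Model}

\subsection{Chords and colors}

Fix composable types $\tau_1,\dots,\tau_r$ with $r\ge2$, where $\tau_t$ goes from $\x_{t-1}$ to $\x_t$. We regard $0,\dots,r$ both as times and as the vertices of a convex polygon. A \emph{chord} is an interval $D=[p,q]$ with $0\le p<q\le r$, and its type is $\tau_D=\tau_{p+1}\cdots\tau_q$. Weights, covered gaps, and free lines \emph{on $D$} are those of $\tau_D$, and $D$ is null or critical if $\tau_D$ is. Write $\tau=\tau_{[0,r]}$.

The chords $[t-1,t]$ are \emph{sides}. The other chords, except $[0,r]$, are \emph{diagonals}. A \emph{triangulation} $T$ is a set of $r-2$ noncrossing diagonals; any two of them are nested or contain no common side. Each $[p,q]\in T\cup\{[0,r]\}$ has a unique \emph{apex} $z$ such that $[p,z]$ and $[z,q]$ are sides or belong to $T$. We call $[p,q]$ the \emph{parent} of these two chords. This identifies triangulations with planar binary trees having $r$ leaves.

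\begin{lemma}\label{lem:Chords}\leavevmode
\begin{enumerate}
\item For any $t\in D$, gap $a$ is covered on $D$ if and only if every line of $G_a(\x_t)$ has positive weight on $D$. A gap covered on $D$ is covered on every chord containing $D$.
\item Suppose that $\tau$ is critical and that $s\in\Sc$ has weight $1$ on $D$. Put $a=\gamma_s(\x_0)$. Then $s\in\Sc_a(\tau)$, and $\gamma_s(\x_t)=a$ for all $t\notin\Int D$. Gap $a$ is not covered on any chord having no side in common with $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If line $i$ has weight zero on a chord, then $\gamma_i(\x_t)$ is constant on that chord. This proves~(1). In a critical type, lines of $\Sc$ have weight at most $1$, and those of weight $1$ lie in the sets $\Sc_a$. So in (2) we have $s\in\Sc_a(\tau)$, and $s$ has weight zero on all sides outside $D$. The remaining claims follow.
\end{proof}

We call $\gamma_s(\x_0)$ the \emph{color} of $s$. In the situation of (2), if $D$ is not null, then $s$ is free on $D$ exactly when its color is not covered on $D$.

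\begin{definition}
If a diagonal has a free line, its \emph{label} is its smallest free line. A triangulation is \emph{rainbow} if all its diagonals have labels, and the labels of different diagonals have different colors.
\end{definition}

\subsection{The operations}

\begin{theorem}\label{thm:Model}
The following operations form a minimal model of $\B(n,k,\Sc)$. Let $\tau_1,\dots,\tau_r$ be composable critical types with product $\tau$. If
\begin{equation}\label{eq:Degree}
\tau\text{ is critical}\quad\text{and}\quad c(\tau)=r-2+\sum_{t=1}^r c(\tau_t),
\end{equation}
then
\[
\mu_r(\cl{\tau_1},\dots,\cl{\tau_r})=\#\{\text{rainbow triangulations}\}\cdot\cl\tau .
\]
Otherwise this product is zero.
\end{theorem}

\begin{proof}
Choose a representative $\iota\cl\sigma=[\sigma,J_\sigma]$ for each critical type $\sigma$. Let $\pi$ send a basis element $[\sigma,J]$ to $\cl\sigma$ if $\sigma$ is critical and $|J|=c(\sigma)$, and to zero otherwise. Define a homotopy $h$ between the identity and $\iota\pi$ one summand at a time. If there is a free line, use Proposition~\ref{prop:Summands}(2) with the smallest one. On a critical summand, use any homotopy of $C$-degree one.

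The homotopy transfer theorem \cite[Sections 3 and 4]{Markl} gives a minimal model in which $\mu_r$ is a sum over triangulations $T$. The term of $T$ is computed by applying $\iota$ at the sides, multiplying at each triangle, applying $h$ at each diagonal, and applying $\pi$ at $[0,r]$. It vanishes for degree reasons unless \eqref{eq:Degree} holds, so assume \eqref{eq:Degree}.

If $T$ has a null diagonal, its term is zero. Otherwise, suppose that $T$ has a critical diagonal, and take a maximal one $D$. The output of $h$ at $D$ has $C$-degree greater than $c(\tau_D)$, so in each of its terms $J$ contains two lines of the same color. The later products and homotopies can only enlarge $J$, so $\pi$ kills the result.

We may therefore assume that all diagonals of $T$ have labels. List these labels together with the lines of the sets $J_{\tau_t}$. The list has $c(\tau)$ entries, and the term of $T$ vanishes unless their colors are distinct. In particular it vanishes unless $T$ is rainbow.

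Suppose that $T$ is rainbow. The lines coming from a side $E$ have distinct colors, all covered on $E$. By Lemma~\ref{lem:Chords}(2), these colors differ from those coming from chords that do not contain $E$. By Lemma~\ref{lem:Chords}(1), they differ from those coming from diagonals that contain $E$. So the list has exactly one line in each $\Sc_a(\tau)$.

It remains to check that the product formed at each $D\in T\cup\{[0,r]\}$ is nonzero. Let gap $a$ be covered on $D$, and let $s$ be the listed line of color $a$, coming from a chord $E$. By Lemma~\ref{lem:Chords}(2), $D$ and $E$ are nested. If $D\subset E$, then $E$ is a diagonal on which $a$ is covered, and $s$ is not free on it. Hence $E\subsetneq D$. So $s$ already occurs in the product formed at $D$, and $s\in\Sc_a(\tau_D)$. That product is nonzero by Proposition~\ref{prop:Summands}, and the term of $T$ is $\cl\tau$.
\end{proof}

\subsection{Canonical products}

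The next lemma is an instance of Massey admissibility \cite[Lemma 2.1.22]{LOT}.

\begin{lemma}\label{lem:Rigid}
Let $\tau_1,\dots,\tau_r$ be composable critical types. If no diagonal is critical, then $\mu_r(\cl{\tau_1},\dots,\cl{\tau_r})$ is the same in all minimal models.
\end{lemma}

\begin{proof}
Two minimal models $\mu,\mu'$ are related by an $\A_\infty$ morphism $f$ with $f_1$ invertible. Each $H_*(\B_\sigma)$ has dimension at most one over $\F_2$, so $f_1$ is the identity. Evaluate the morphism relation on our sequence. Every term other than $f_1\mu_r$ and $\mu'_r(f_1,\dots,f_1)$ involves an element of $H_*(\B_{\tau_D})=0$ for some diagonal $D$.
\end{proof}

\begin{example}
In $\B(4,2,\{2,3\})$, take the states $\{1,3\},\{1,2\},\{2,3\},\{1,3\},\{1,3\}$. Writing $R_i$ and $L_i$ for the moves of a dot to the right and left across line $i$, consider the inputs $L_3$, $R_3R_2$, $L_2U_4$, $U_1$. The diagonals $[0,2]$ and $[0,3]$ have labels $3$ and $2$, of colors $2$ and $1$. The other three diagonals are null. So every minimal model has
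\[
\mu_4([L_3],[R_3R_2],[L_2U_4],[U_1])=[U_1C_2C_3U_4]\ne0 .
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:IntroGradings}]
Formality persists when gradings are collapsed or forgotten. In each nonformal case, the proofs of \cite[Theorems 5.10, 5.13, 5.14, 5.17]{MMW1} provide composable homogeneous classes $\alpha_1,\alpha_2,\alpha_3$ with $\mu_3(\alpha_1,\alpha_2,\alpha_3)\ne0$ that are Massey admissible. This means that, for $i=1,2$, we have $\alpha_i\alpha_{i+1}=0$, and the homology vanishes in the type of this product, one Maslov degree higher.

If the algebra were formal without gradings, there would be a possibly inhomogeneous $\A_\infty$ isomorphism $f$ from $\mu$ to the structure with no higher operations. After composing with $f_1^{-1}$, we may assume that $f_1$ is the identity. Then
\[
\mu_3(\alpha_1,\alpha_2,\alpha_3)=f_2(\alpha_1,\alpha_2)\,\alpha_3+\alpha_1\,f_2(\alpha_2,\alpha_3).
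\]
Take the homogeneous component in the degree of the left side. The only components of the classes $f_2(\alpha_i,\alpha_{i+1})$ that contribute lie in the groups just seen to vanish. This is a contradiction.
\end{proof}

\section{Vanishing of higher products}\label{sec:Vanishing}

\subsection{General bounds}

\begin{proposition}\label{prop:Upper}
Every minimal model has $\mu_r=0$ for $r>2+\min(n-k,|\Sc|)$.
\end{proposition}

\begin{proof}
A nonzero output $\cl\tau$ has $c(\tau)\ge r-2$. There are $n-k$ gaps, and each covered gap of a critical type contains a line of $\Sc$.
\end{proof}

For the rest of this section we use the model of Theorem~\ref{thm:Model}. Suppose that $\mu_r\ne0$. Fix critical types satisfying \eqref{eq:Degree} and a rainbow triangulation for them. Write $D_s$ for the diagonal with label $s$.

A label $s$ cannot have weight $1$ on a side, since that side would lie in $D_s$ and would cover the color of $s$. So it has weight $\frac12$ on two sides of $D_s$. It follows that $\gamma_s(\x_t)-\gamma_s(\x_0)$ is a constant $\pm1$ on a nonempty interval $W_s\subset\Int D_s$, and is zero elsewhere. Call $s$ \emph{positive} or \emph{negative} according to the sign.

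The number $s-\gamma_s(\x_t)$ of dots to the left of $s$ thus takes two values, say $j-1$ and $j$. We say that the $j$-th dot \emph{serves} $s$. It is the only dot that crosses $s$, and it starts on the left of $s$ exactly when $s$ is positive.

\begin{lemma}\label{lem:OneDot}
If one dot serves labels $s<s'$, then at most one line of $[s,s']$ lies outside $\Sc$. Such a line is adjacent to the position of this dot in $\x_0$.
\end{lemma}

\begin{proof}
No other dot is ever between $s$ and $s'$, and all lines of $[s,s']$ have positive total weight. A line of $[s,s']\setminus\Sc$ not adjacent to the dot would form a gap of $\x_0$ by itself. Two such lines adjacent to the dot would together form a gap. In either case we get a covered gap disjoint from $\Sc$, so $\tau$ would be null.
\end{proof}

\begin{corollary}\label{cor:SmallK}
We have $r\le\Sigma_{2k}+2$. If no two runs of $\Sc$ are separated by exactly one line, then $r\le\Sigma_k+2$. If $k=1$, then $r\le3$.
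\end{corollary}

\begin{proof}
There are $r-2$ labels. By Lemma~\ref{lem:OneDot}, those served by a given dot lie in one run, or in two runs separated by one line. This gives the first two bounds.

If $r\ge4$, two diagonals of the triangulation share an endpoint $t$. Their labels lie in different gaps of $\x_t$. Neither gap consists of the label alone, because labels are free. So both gaps contain a dot between two of their lines, and $k\ge2$.
\end{proof}

\subsection{Products of length \texorpdfstring{$|\Sc|+2$}{|S|+2}}

\begin{definition}
Let $P\subset[1,n]$. An \emph{arm} in $P$ is a nonempty sequence of lines of $P$ of the form $(e+1,\dots,e+l)$ or $(e-1,\dots,e-l)$, together with its \emph{base} $e\in[1,n]\setminus P$. We call it \emph{increasing} or \emph{decreasing} accordingly. Two disjoint arms with the same base are \emph{twins}.
\end{definition}

\begin{proposition}\label{prop:Necessary}
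If $r=|\Sc|+2$, so that every line of $\Sc$ is a label, then $\Sc$ has a partition into arms such that:
\begin{enumerate}
\item $D_{s'}\subset\Int D_s$ whenever $s'$ immediately follows $s$ in an arm;
\item the diagonals of the first lines of twins are not nested;
\item there are at most $k$ distinct bases.
\end{enumerate}
\end{proposition}

\begin{proof}
If $s,s+1\in\Sc$, their colors are distinct, so $\gamma_{s+1}(\x_0)=\gamma_s(\x_0)+1$. Since $\gamma_{s+1}\le\gamma_s+1$ at all times, $s$ is positive whenever $s+1$ is. Colors lie in $[1,n-k]$, while $\gamma_1\le1$ and $\gamma_n\ge n-k$ at all times. So line $1$ cannot be positive and line $n$ cannot be negative. Hence the positive lines of each run, if any, form an increasing arm, and the negative lines form a decreasing arm.

We will use the following consequence of Lemma~\ref{lem:Chords}(1). If $\gamma_i(\x_t)<a<\gamma_{i+1}(\x_{t'})$, then no line lies in gap $a$ at both times, so $a$ is covered on every chord containing $t$ and $t'$.

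For (1), we may assume that the arm is increasing. Let $a$ be the color of $s'$. If $t\notin W_s$ and $t'\in W_{s'}$, then $\gamma_s(\x_t)<a<\gamma_{s'}(\x_{t'})$. Since $a$ is not covered on $D_{s'}$, we get $D_{s'}\subset W_s\subset\Int D_s$.

For (2), let $e$ be the common base and $a$ the color of $e-1$. If $t\in W_{e-1}$ and $t'\in W_{e+1}$, then $\gamma_{e+1}(\x_{t'})\ge a+2$, so $\gamma_{e-1}(\x_t)<a<\gamma_e(\x_{t'})$. Thus $D_{e+1}\not\subset D_{e-1}$. The other inclusion is excluded by symmetry.

For (3), note that $s-\gamma_s(\x_0)$ is constant on each run. So each arm is served by one dot, and two arms in the same run are served by different dots. By Lemma~\ref{lem:OneDot}, arms in different runs that are served by the same dot are twins.
\end{proof}

A diagonal shares an endpoint with its parent. So in (1), the parent of $D_{s'}$ lies strictly between $D_{s'}$ and $D_s$. We call it a \emph{spacer} of the arm. An arm of length $l$ has $l-1$ spacers, all labeled by lines of other arms. In particular,
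\begin{equation}\label{eq:ArmLength}
2l-1\le|\Sc| .
\end{equation}

\begin{corollary}\label{cor:Exceptional}
If $\Sc$ is exceptional, then $\mu_{|\Sc|+2}=0$ in the model of Theorem~\ref{thm:Model}.
\end{corollary}

\begin{proof}
Otherwise, take a partition as in Proposition~\ref{prop:Necessary}. Its properties are invariant under reflection, so we may assume that $\Sc$ itself satisfies (E1) or (E2). The first run is a single decreasing arm, so \eqref{eq:ArmLength} rules out (E1).

In case (E2), the second run is too long to be one arm. It consists of an increasing arm $\alpha$, which is a twin of the first run, and a decreasing arm $\beta$. Let $D$ and $D'$ be the first diagonals of the first run and of $\alpha$. They have no side in common.

The first run has $l_1-1>o$ spacers, all inside $D$, so one of them is labeled by a line of $\beta$. Every diagonal or spacer of $\beta$ is nested with this one, and hence is not contained in $D'$. Every diagonal or spacer of $\alpha$ is contained in $D'$. Therefore the $l_2-2$ spacers of $\alpha$ and $\beta$ are distinct, and none has its label in the second run. This gives $l_2-2\le l_1+o$, contradicting (E2).
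\end{proof}

\section{Nonvanishing of higher products}\label{sec:Nonvanishing}

We now reverse the analysis of Section~\ref{sec:Vanishing}. Starting with a collection of arms, we send a dot out and back along each one. We time these motions so that one triangulation is rainbow and all other diagonals are null.

\subsection{Timetables}

Let $P\subset\Sc$ have $m\ge1$ elements, and put $r=m+2$. A \emph{separator} of $P$ is a run of $[1,n]\setminus P$. It is \emph{inner} if it lies between two runs of $P$.

\begin{definition}
An \emph{arm system} on $P$ is a partition of $P$ into arms such that:
\begin{enumerate}
\item[(A1)] every inner separator contains a base;
\item[(A2)] some set $Q$ of exactly $k$ lines contains all the bases and misses $\Sc\cap[\min P,\max P]$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{timetable} for an arm system consists of a triangulation $T=\{D_s\mid s\in P\}$ of the polygon $[0,r]$ and intervals $W_s\subset\Int D_s$ and $D_s\subset V_s\subset[0,r]$, subject to the conditions below. For an arm $\alpha$ with first line $s$, we write $V_\alpha=V_s$.
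\begin{enumerate}
\item[(T1)] $W_s$ contains the apex of $D_s$, and $V_s$ does not contain the parent of $D_s$.
\item[(T2)] If $s'$ immediately follows $s$ in an arm, then $W_s=V_{s'}$.
\item[(T3)] If $s$ is the last line of an arm, then $|W_s|\le2$. These sets are disjoint for two arms in the same run of $P$.
\item[(T4)] Twins $\alpha,\beta$ have $V_\alpha\cap V_\beta=\varnothing$. If the base of $\alpha$ lies in $\Sc$, then $0\in V_\alpha$.
\item[(T5)] Each diagonal not in $T$ has one end in $W_s$ and the other outside $V_s$, for some $s$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:Realize}
If an arm system on $P$ has a timetable, then $\mu_{m+2}\ne0$ in every minimal model.
\end{proposition}

\begin{proof}
\emph{The initial state.} The $n-k$ lines outside $Q$, which include $P$, cut $[0,n]$ into $n-k+1$ intervals of regions. Call these \emph{cells}. Say that an arm \emph{starts} in the region between its base and its first line, and \emph{ends} in the region just beyond its last line.

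The state $\x_0$ has exactly one hole in each cell, so each of its gaps contains exactly one line outside $Q$. In a cell with at least two regions, we place the hole as follows.
\begin{itemize}
\item By (A1), at most one arm ends in the cell. If one does, the hole is where it ends.
\item If no arm ends in the cell but some arm starts there, choose such an arm $\alpha$. For twins, choose the one whose interval $V_\alpha$ is earlier. The hole is the region adjacent to the base of $\alpha$ in which $\alpha$ does not start.
\item Otherwise, the hole is arbitrary.
\end{itemize}
Let $E_\alpha$ be the set of lines between the starting region of $\alpha$ and the hole of its cell. For twins, let $E_\alpha$ consist of the common base. If $E_\alpha$ contains more than the base, then the cell is bounded by two lines of $P$. So by (A2), either $E_\alpha$ misses $\Sc$, or it consists only of a base lying in $\Sc$.

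\emph{The motion.} The dot in the starting region of $\alpha$ moves along the arm, so that it is beyond $s\in\alpha$ exactly at the times in $W_s$. If $\alpha$ has a later twin, or if its base lies in $\Sc$, this dot also crosses the base between times $\max V_\alpha$ and $\max V_\alpha+1$. In the first case it then becomes the dot of the twin. All other dots stay fixed.

Each dot moves at most one step at a time, by (T2), (T4), and the inclusions $W_s\subset\Int V_s$. A dot that crosses a base enters the hole of a cell in which no arm ends. The only regions visited by two dots are therefore the common ending regions of two arms in one run, and (T3) prevents a collision there. We obtain I-states $\x_0,\dots,\x_r$.

Let $\tau_t$ go from $\x_{t-1}$ to $\x_t$, with weight $\frac12$ on each line crossed. For each arm $\alpha$ with base outside $\Sc$ such that exactly one of $t-1,t$ lies in $V_\alpha$, add weight $1$ on every line of $E_\alpha$. The sets $E_\alpha$ are disjoint except for twins. Using (T4), we get the following for every arm $\alpha$:
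\begin{itemize}
\item[$(*)$] on a chord $D$ meeting $V_\alpha$, all lines of $E_\alpha$ have weight zero if $D\subset V_\alpha$, and all have positive weight otherwise.
\end{itemize}

\emph{Covered gaps.} A line outside $P\cup Q$ has total weight zero, so its gap is never covered. Let $s\in P$ and $a=\gamma_s(\x_0)$. We claim that
\begin{equation}\label{eq:Covered}
a\text{ is covered on }D\iff D\cap W_s\ne\varnothing\text{ and }D\not\subset V_s .
\end{equation}
If $D$ misses $W_s$, then $s$ lies in gap $a$ throughout $D$ and has weight zero there. Otherwise we apply Lemma~\ref{lem:Chords}(1) at a time $t\in D\cap W_s$.

If $s$ follows $s^-$ in its arm, then $G_a(\x_t)=\{s^-\}$. This line has positive weight on $D$ exactly when $D\not\subset W_{s^-}=V_s$.

If $s$ is the first line of $\alpha$, then $G_a(\x_t)=E_\alpha$, unless the dot of another arm occupies the hole of the cell. In that case $G_a(\x_t)=E_\alpha\cup\{s^*\}$, where $s^*$ is the last line of the other arm and $t\in W_{s^*}$. If $D\not\subset V_s$, then $D$ has at least three vertices, so $s^*$ has positive weight on $D$ by (T3). Thus \eqref{eq:Covered} follows from $(*)$ in either case.

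\emph{The triangulations.} Suppose that $a$ is covered on $D$. If neither end of $D$ lies in $W_s$, then $s\in\Sc_a(\tau_D)$. If an end $t$ lies in $W_s$, the description above shows that every line of $\Sc\cap G_a(\x_t)$ has weight $\frac12$ on $D$, so $D$ is null.

Hence $D$ is null exactly when, for some $s$, it has one end in $W_s$ and the other outside $V_s$. Such a chord crosses $D_s$. Together with (T5), this shows that the null chords are precisely the diagonals outside $T$.

Lines of $\Sc\setminus P$ have total weight at most $\frac12$. By \eqref{eq:Covered}, the free lines on a chord $D$ that is not null are therefore the $s\in P$ with $W_s\subset\Int D$ and $D\subset V_s$. By (T1), these two conditions hold exactly when $D=D_s$.

So the sides are critical with $c(\tau_t)=0$, the chord $[0,r]$ is critical with $c(\tau)=m$, and $D_s$ has label $s$. The triangulation $T$ is the only rainbow one, and no diagonal is critical. Theorem~\ref{thm:Model} and Lemma~\ref{lem:Rigid} finish the proof.
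\end{proof}

\subsection{Constructing timetables}

\begin{lemma}\label{lem:Apex}
Let $T$ be a triangulation. Each diagonal not in $T$ joins the apex of some $D\in T$ to a vertex outside $D$.
\end{lemma}

\begin{proof}
Let $[p',q']$ be the smallest member of $T\cup\{[0,r]\}$ containing the diagonal $[p,q]$, and let $z$ be its apex. By minimality, $p<z<q$. By symmetry we may assume $p'<p$. Then $p$ is interior to $[p',z]$, so it is the apex of some $D\subset[p',z]$ in $T$, and $q\notin D$.
\end{proof}

A \emph{track} in a rooted forest is a sequence of vertices, each a grandchild of the one before. To \emph{place} a family of arms on a track of the same total length, we list the arms one after another along it. Two kinds of forests will be needed. The first is a path, rooted at one end, whose odd and even vertices form two tracks.

The second is the forest $F(N_0,N_1,N_2)$, for $N_0\ge0$, $N_1\ge2$, and $N_2\ge1$. It has a stem with vertices $1-N_0,\dots,0$, numbered away from the root. Two branches hang from vertex $0$, with vertices $1,\dots,N_1$ and $1,\dots,N_2$. When $N_0=0$, the branches are separate trees. This forest is the union of four tracks:
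\begin{align*}
X_1&=\text{odd vertices of the stem and branch 1},& Y_1&=\text{even vertices of branch 1},\\
X_2&=\text{even vertices of the stem and branch 2},& Y_2&=\text{odd vertices of branch 2}.
\end{align*}

\begin{lemma}\label{lem:Forests}
An arm system has a timetable in each of the following cases.
\begin{enumerate}
\item There are no twins, and the arms form two families of total lengths $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$, each having at most one base in $\Sc$.
\item No base lies in $\Sc$, and the arms can be placed on the four tracks of some $F(N_0,N_1,N_2)$ so that each pair of twins has one member on $Y_1$ and one on $Y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), place the families on the two tracks of a path, listing first any arm with base in $\Sc$. In both cases $P$ is now the vertex set of a forest in which each arm is a track. Add a new root above the forest, and add leaves to get a binary tree. Ordering the children of each vertex gives a triangulation $\{D_s\}$. Let $z_s$ be the apex of $D_s$.

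We choose the orders from the root down. If $s'$ immediately follows $s$ in an arm and $u$ is the vertex between them, order the children of $u$ so that $D_{s'}$ contains the endpoint $z_s$ of $D_u$. Then $D_{s'}$ has ends $z_s$ and $z_u$, so $D_{s'}\subset\Int D_s$. This prescribes at most one order at each vertex.

Put $V_s=D_s$, define $W_s$ by (T2) when $s$ has a successor, and put $W_s=\{z_s\}$ otherwise. Then (T1)--(T3) hold, and (T5) follows from Lemma~\ref{lem:Apex}.

It remains to arrange (T4). In (1), no order has been prescribed at the new root or at the first vertex of the path. Choose these orders so that the first two diagonals contain $0$. In (2), the first diagonals of the two branches share just one endpoint, and no order has been prescribed at vertex $1$ of branch $1$. Choose it so that the diagonal of vertex $2$ avoids that endpoint. Then every diagonal on $Y_1$ is disjoint from every diagonal on $Y_2$.
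\end{proof}

When the arms do not fall into two families of nearly equal length, we interleave three.

\begin{lemma}\label{lem:Three}
Suppose that an arm system has no twins and no base in $\Sc$, and that each arm is a whole run of $P$, of length at most $(m+1)/2$. Then it has a timetable.
\end{lemma}

\begin{proof}
Start with one family for each arm, and merge the two shortest families as long as there are at least four. We end with families $\mathsf a,\mathsf b,\mathsf c$ of lengths $(m+1)/2\ge m_1\ge m_2\ge m_3\ge0$. If $m_1\ge m_2+m_3$, then Lemma~\ref{lem:Forests}(1) applies. Otherwise, let $y$ be the largest odd integer not exceeding $m_2+m_3-m_1$, and consider the word
\[
(\mathsf{ab})^{m_2-y}\,(\mathsf{acb})^{y}\,(\mathsf{ac})^{m_3-y}.
\]
It has $m$ or $m+1$ letters. Number the positions so that the last is $m$. Positions $1,\dots,m$ then carry the three letters $m_1$, $m_2$, and $m_3$ times. Identify these positions with $P$ by listing the arms of each family along the occurrences of its letter.

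Let $[j_0,j_1]$ be the positions of the middle factor. Since $y$ is odd, we can put $K=\{j_0,j_0+2,\dots,j_1\}$. If the letter at position $j$ occurs again, its next occurrence is at $j+3$ for $j_0-1\le j<j_1$, and at $j+2$ otherwise. The letter at $j_1$ does not occur again.

Choose $\sigma_0,\dots,\sigma_m\in\{\text{left},\text{right}\}$ so that $\sigma_{j+1}=\sigma_j$ exactly when $j\in K$. Starting from $D_0=[0,r]$, let $z_j$ be the interior vertex of $D_j$ next to its $\sigma_j$ end, and obtain $D_{j+1}$ by moving that end to $z_j$. Then $D_1,\dots,D_m$ form a triangulation, and $z_j$ is the apex of $D_j$.

Put $V_{j+3}=D_{j+3}\cup\{z_j\}$ whenever $j,j+2\in K$ and $j+3\le m$. This is the interval with ends $z_j$ and $z_{j+2}$, and it does not contain $D_{j+2}$. Put $V_j=D_j$ at all other positions. Let $Z_j=\{z_j,z_{j+1}\}$ if $j\in K$ and $j<m$, and let $Z_j=\{z_j\}$ otherwise.

If $j'$ is the next occurrence of the letter at $j$, then $Z_j\subset V_{j'}\subset\Int D_j$. For $j\in K$, this holds by the definition of $V_{j+3}$. For $j\notin K$, we have $\sigma_i\ne\sigma_j$ for $j<i<j'$, so $V_{j'}=D_{j'}$ has ends $z_j$ and $z_{j'-1}$. We may thus define $W_j$ by (T2) when $j$ has a successor in its arm, and put $W_j=Z_j$ otherwise. Then $Z_j\subset W_j$ for all $j$, and (T1)--(T4) hold.

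Lemma~\ref{lem:Apex} gives (T5), except for a diagonal joining $z_j$ to $z_{j+3}$ with $j,j+2\in K$. For this diagonal, $z_{j+3}\in W_{j+2}$ and $z_j\notin D_{j+2}=V_{j+2}$.
\end{proof}

\subsection{Choosing the arms}

Call $P\subset\Sc$ \emph{usable} if the following hold, where $\rho(P)$ is the number of runs of $P$:
\begin{itemize}
\item each inner separator of $P$ begins and ends outside $\Sc$;
\item at least $k$ lines lie outside $\Sc\cap[\min P,\max P]$;
\item $k\ge\min(\rho(P)+1,m)$.
\end{itemize}
Any partition of a usable set into at most $\rho(P)+1$ arms satisfies (A2). Its only possible bases in $\Sc$ are $\min P-1$ and $\max P+1$.

A separator is \emph{wide} if it is not inner or has at least two lines. To \emph{direct runs away from} a wide separator is to make those on its left decreasing arms, and those on its right increasing arms. This creates no twins.

\begin{lemma}\label{lem:Halves}
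Let $P$ be usable, let $P'$ consist of its first $\lceil m/2\rceil$ lines, and let $P''=P\setminus P'$. Suppose that $P$ has a wide separator. If a run of $P$ meets both $P'$ and $P''$, suppose that there is a wide separator somewhere on each side of that run. Then $\mu_{m+2}\ne0$ in every minimal model.
\end{lemma}

\begin{proof}
If no run meets both halves, direct all runs away from a wide separator. Otherwise, direct the runs of $P'$ away from a wide separator on the left of the divided run, and the runs of $P''$ away from one on its right. In both cases we get an arm system without twins. Apply Lemma~\ref{lem:Forests}(1) to the families $P'$ and $P''$, and then Proposition~\ref{prop:Realize}.
\end{proof}

\begin{proposition}\label{prop:Proper}
Let $m\ge1$. Every minimal model has $\mu_{m+2}\ne0$ if either
\begin{enumerate}
\item $m<|\Sc|$, $m\le n-k$, and $k\ge\min(\rho+1,m)$; or
\item $2\le k\le\rho$ and $m<\Sigma_{k-1}$.
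\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sc'=\Sc$ in (1), and let $\Sc'$ be the union of the $k-1$ longest runs in (2). Any $m$ consecutive elements of $\Sc'$ form a usable set $P$. Indeed, the number of lines outside $\Sc\cap[\min P,\max P]$ is $n-m\ge k$ in (1), and is at least $(\rho-1)+1\ge k$ in (2).

If we can choose $P\subset[2,n-1]$, then Lemma~\ref{lem:Halves} applies. Otherwise $\Sc'=\{u_0<\dots<u_m\}$ with $u_0=1$ and $u_m=n$. The set $P_1=\Sc'\setminus\{1\}$ has a wide separator at the left end, and $P_2=\Sc'\setminus\{n\}$ has one at the right end. Put $j=\lceil m/2\rceil$. Lemma~\ref{lem:Halves} applies to $P_1$ or $P_2$ unless $m\ge2$ and $u_{j-1},u_j,u_{j+1}$ lie in one run.

In that case it still applies to $P_1$ if $\Sc'$ has a wide separator on the right of this run, and to $P_2$ if $\Sc'$ has one on the left. If $\Sc'$ has no wide separator, then $\Sc'=\Sc$, so we are in case (1), and $n=m+\rho$. This gives $k\le n-m=\rho\le m-1$, contrary to the hypothesis.
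\end{proof}

\begin{proposition}\label{prop:Full}
Suppose that $\Sc$ is not exceptional, that $m=|\Sc|$ satisfies $1\le m\le n-k$, and that $k\ge\min(\rho+1,m)$. Then $\mu_{m+2}\ne0$ in every minimal model.
\end{proposition}

\begin{proof}
The set $P=\Sc$ is usable. It has a wide separator because $n-m\ge k\ge\rho$. If all runs have length at most $(m+1)/2$, direct them away from a wide separator and apply Lemma~\ref{lem:Three} and Proposition~\ref{prop:Realize}.

Otherwise there is a \emph{long} run, of length $l$ with $2l\ge m+2$. It meets both halves of $P$, so Lemma~\ref{lem:Halves} applies if it has wide separators on both sides. By symmetry, we may assume that there is none on its left and that there is one, $\Omega$, on its right. Then the first run is $[1,l_1]$. It is not the long run, because (E1) fails, and the second run begins at $l_1+2$.

Make the first run a decreasing arm, and make the other runs before the long run increasing arms. Divide the long run into an increasing arm $\alpha$ and a decreasing arm $\beta$, with lengths to be chosen. Direct the later runs away from $\Omega$. This is an arm system whose only twins are the first run and the arm beginning at $l_1+2$. We place it on a forest as in Lemma~\ref{lem:Forests}(2), letting the tracks determine the lengths of $\alpha$ and $\beta$.

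If the long run is not the second run, use $F(2l-m,\,2l_1,\,2(m-l-l_1))$. Place the first run on $Y_1$, the arms $\alpha,\beta$ on $X_1,X_2$, and all other runs on $Y_2$.

If the long run is the second run, put $o=m-l_1-l$, so that $l\ge l_1+o+2$. Since (E2) fails, one of the following holds.
\begin{itemize}
\item $l_1\le o+1$. Put $y=o+1-l_1$ and use $F(2y,\,l-y,\,2l_1-1)$. Here $|Y_2|=l_1$ and $|X_2|=o$. Place the first run on $Y_2$, the runs after the long run on $X_2$, and $\alpha,\beta$ on $Y_1,X_1$.
\item $l=l_1+o+2$. Use $F(0,\,2l_1+1,\,2o+1)$. Here $|Y_1|=l_1$ and $|X_2|=o$. Place the first run on $Y_1$, the runs after the long run on $X_2$, and $\alpha,\beta$ on $Y_2,X_1$.
\end{itemize}
In each case the tracks used for $\alpha$ and $\beta$ are nonempty and have total length $l$. So a timetable exists, and Proposition~\ref{prop:Realize} applies.
\end{proof}

\subsection{The height}

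\begin{proof}[Proof of Theorem~\ref{thm:IntroHeight}]
Put $M=\min(n-k,|\Sc|-\varepsilon(\Sc))$. By Proposition~\ref{prop:Upper} and Corollary~\ref{cor:Exceptional}, the model of Theorem~\ref{thm:Model} has $\mu_r=0$ for $r>M+2$. If $1\le m\le M$, the hypothesis gives $k\ge\min(\rho+1,m)$. So every minimal model has $\mu_{m+2}\ne0$, by Proposition~\ref{prop:Proper}(1) when $m<|\Sc|$ and by Proposition~\ref{prop:Full} when $m=|\Sc|$. Finally, $\mu_2$ is nonzero on idempotents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IntroSmall}]
The upper bounds in (1) and (2) are Corollary~\ref{cor:SmallK}. The lower bound in (1) is the nonformality statement of \cite[Theorem 5.10]{MMW1}, recalled in the introduction. The lower bound in (2) is trivial if $\Sigma_{k-1}=1$, and otherwise follows from Proposition~\ref{prop:Proper}(2).

For (3), we use the NP-complete partition problem \cite{Karp}: given positive integers $b_1,\dots,b_d$, decide whether they can be divided into two families with equal sums. Put $l=2\sum_j b_j$. Let $\Sc$ begin at line $1$ and have runs of lengths $l,l,4b_1,\dots,4b_d$, in this order. Leave one line between the first two runs and two lines between all other consecutive runs. Let $n=\max\Sc$ and $k=d+1=\rho-1$. We claim that $\Ht(n,k,\Sc)=|\Sc|+2$ if and only if the required division exists.

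Suppose that the height is $|\Sc|+2$, and apply Proposition~\ref{prop:Necessary}. Each of the last $d$ runs needs a base of its own, and there are at most $d+1$ bases. So every run is a single arm, and the first two runs are twins. Each twin has $l-1$ spacers, labeled by lines of the last $d$ runs. The diagonals of one run are nested, so no run supplies spacers to both twins. We get two disjoint families among the last $d$ runs, each of total length at least $l-1$. All lengths are even and the last $d$ runs have total length $2l$, so both families have length exactly $l$.

Conversely, suppose that the last $d$ runs form two families of length $l$. Make the first run decreasing and all other runs increasing. This is an arm system with exactly $k$ bases. Place the twins on the tracks $Y_1,Y_2$ of $F(0,2l,2l)$, and the two families on $X_1,X_2$. Lemma~\ref{lem:Forests}(2) and Propositions~\ref{prop:Realize} and~\ref{prop:Upper} show that the height is $|\Sc|+2$.
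\end{proof}

\end{document}
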